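# A short proof that positive Toeplitz matrices tropicalise to ideal fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lüdenbach proved that when a unipotent Toeplitz matrix over generalised Puiseux series is factorised positively along a reduced word for $w_Pw_0$, the valuations of the parameters form an ideal filling, and that every ideal filling arises in this way. Her proof goes through mirror symmetry for partial flag varieties. We give a short elementary proof of both assertions, for every parabolic subgroup and every reduced word.

## 1. The theorem

Let $K$ be the field of generalised Puiseux series $\sum c_\gamma t^\gamma$. The coefficients are complex, the exponents are real, and only finitely many exponents lie below any given bound. Write $\operatorname{val}$ for the lowest exponent, and $K_{>0}$ for the set of series whose leading coefficient is a positive real number.

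Cut $\{1,\dots,n\}$ into consecutive *blocks*. This is the same as choosing a standard parabolic subgroup $P\subseteq GL_n$. Put

$$R=\{(i,j): 1\le i<j\le n,\ i\text{ and }j\text{ in different blocks}\},\qquad S=\{(i,j)\in R: j-i\ge2\}.$$

An *ideal filling* is a family $\mu\in\mathbb R^R$ such that

$$\mu_{ij}=\max(\mu_{i+1,j},\,\mu_{i,j-1})\qquad\text{for }(i,j)\in S,$$

where a term whose index is not in $R$ is omitted.

Let $w_0$ be the permutation that reverses $\{1,\dots,n\}$, and $w_P$ the one that reverses each block. Identify $(i,j)$ with the root $\epsilon_i-\epsilon_j$. A reduced word $\mathbf r=(r_1,\dots,r_M)$ for $w_Pw_0$ lists the elements of $R$ as

$$\beta_k=s_{r_1}\cdots s_{r_{k-1}}(\epsilon_{r_k}-\epsilon_{r_k+1}),\qquad k=1,\dots,M.$$

Let $y_r(a)=I+aE_{r+1,r}$. For $x\in K_{>0}^R$ put

$$u_{\mathbf r}(x)=y_{r_1}(x_{\beta_1})\cdots y_{r_M}(x_{\beta_M}).$$

A matrix is *Toeplitz* if it is constant along each diagonal.

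**Theorem** (Lüdenbach [L2, §10.3]). *Let $\mathbf r$ be any reduced word for $w_Pw_0$. For $m\in K_{>0}^R$ write $m^{-1}=(m_\beta^{-1})_{\beta\in R}$.*

**(a)** *If $u_{\mathbf r}(m^{-1})$ is Toeplitz, then $(\operatorname{val}m_\beta)_{\beta\in R}$ is an ideal filling.*

**(b)** *Every ideal filling arises in this way.*

In [L2] the valuations and the fillings are taken to be non-negative. That restriction is not needed here.

### Previous work

Ideal fillings were introduced by Judd [J]. He showed that they describe the tropicalisation of the positive critical point of the superpotential of $SL_n/B$. Lüdenbach proved the theorem for $P=B$ in [L1], and in general in her thesis [L2], where it is the main result. Rietsch [R2, R3] has since developed the case $P=B$ into a tropical parametrisation theorem and related it to infinite Toeplitz matrices.

The only proof of the full theorem known to me is that of [L2]. It combines four ingredients:

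1. Rietsch's identification of critical points of the superpotential with Toeplitz matrices [R1, Theorem 4.1].
2. The Judd–Rietsch theorem on positive critical points over $K$ [JR].
3. A comparison of quiver coordinates with factorisation parameters [L2, §§7, 9], by means of the generalised Chamber Ansatz [MR] and an evaluation of chamber minors in planar networks.
4. A parabolic extension of Judd's bijection between tropical critical points and ideal fillings [L2, §10].

### What is new

The contribution of this paper is a proof that quotes none of these four results and uses no superpotential, quiver or minor. For one particular word we attach two Laurent monomials $p_{ij},q_{ij}$ in the parameters to each $(i,j)\in S$, and prove:

- the product is Toeplitz if and only if $p_{ij}+q_{ij}=1$ on $S$ (Lemma 1);
- the valuations form an ideal filling if and only if $\min(\operatorname{val}p_{ij},\operatorname{val}q_{ij})=0$ on $S$ (Lemma 2);
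- every solution of the second system lifts to a solution of the first, because a substitution turns the leading-order problem into a monotone fixed-point equation (Lemma 3).

All parabolic subgroups are treated at once, by setting the parameters outside $R$ equal to zero. Lemma 4 passes to arbitrary words.

Only two textbook facts are quoted.

**The word property** [BB, Theorem 3.3.1]. Any two reduced words for a permutation are connected by moves $(r,r')\to(r',r)$ with $|r-r'|\ge2$ and $(r,r',r)\to(r',r,r')$ with $|r-r'|=1$.

**The formal implicit function theorem** [Bo, Ch. IV, §4]. Let $G(z,\varepsilon)=0$ be a system of $N$ real polynomial equations in $N$ unknowns $z$ and finitely many parameters $\varepsilon$. Suppose that $G(\bar z,0)=0$ and that $\partial G/\partial z$ is invertible at $(\bar z,0)$. Then the system has a solution $z\in\mathbb R[[\varepsilon]]^N$ with constant term $\bar z$.

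Several ideas are borrowed. The exchange of bidiagonal factors in Lemma 1 is the idea of Rutishauser's quotient-difference algorithm [Ru]. For $P=B$ the resulting equations are a form of the classical Desnanot–Jacobi identity for Toeplitz minors, also called the type A $Q$-system. This identity suggested the substitution in Lemma 3. Lemma 2 is a counterpart of [J, Proposition 6.2] and of its extension in [L2]. Finding leading coefficients first and higher terms afterwards is also the scheme of [J, JR]. Monotone iteration and the maximum principle are standard tools for elliptic equations. The braid-move argument in Lemma 4 is Lüdenbach's [L2, §4.5], and we give it in full.

## 2. Notation

Put $|a|=\exp(-\operatorname{val}a)$ and $|0|=0$. This absolute value is multiplicative. Positive leading coefficients cannot cancel, so

$$|a+b|=\max(|a|,|b|)\qquad\text{for }a,b\in K_{>0}\cup\{0\}.\tag{1}$$

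We use repeatedly that $R$ is closed under enlarging intervals: if $(i,j)\in R$, $1\le k\le i$ and $j\le l\le n$, then $(k,l)\in R$.

An *array* is a family $x\in K_{>0}^R$, **extended by zero to all other pairs of integers**. Call $x$ *ideal* if the numbers $\operatorname{val}(x_{ij}^{-1})=\log|x_{ij}|$, $(i,j)\in R$, form an ideal filling. This says that $|x_{ij}|=\max(|x_{i+1,j}|,|x_{i,j-1}|)$ on $S$. The same relation reads $0=0$ when $i$ and $j$ lie in one block. By induction on $j-i$, the array $x$ is therefore ideal if and only if

$$|x_{ij}|=\max_{i\le k<j}|x_{k,k+1}|\qquad(1\le i<j\le n).\tag{2}$$

For any array $x$ and $(i,j)\in S$ define

$$p_{ij}=\prod_{l=j}^{n}\frac{x_{i+1,l}}{x_{il}},\qquad q_{ij}=\prod_{k=1}^{i}\frac{x_{k,j-1}}{x_{kj}}.$$

The denominators are non-zero, so $p_{ij},q_{ij}\in K_{>0}\cup\{0\}$. Put $p_{i,n+1}=1$, and put $q_{ij}=0$ for $(i,j)\notin S$. Then

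$$x_{ij}\,p_{ij}=x_{i+1,j}\,p_{i,j+1}\qquad\text{for }(i,j)\in S,\tag{3}$$

$$x_{i+1,j+1}\,q_{i+1,j+1}=x_{i+1,j}\,q_{i,j+1}\qquad\text{for }i\ge1,\ j\ge i+2.\tag{4}$$

Both are immediate from the definitions, except for (4) when $(i+1,j+1)\notin S$. In that case both sides vanish, because either $j\ge n$ and $q_{i,j+1}=0$, or $j<n$ and $x_{i+1,j}=0$.

Until §6 we work with the single product

$$u(x)=B_1B_2\cdots B_{n-1},\qquad B_i=y_1(x_{i,i+1})\,y_2(x_{i,i+2})\cdots y_{n-i}(x_{in})=I+\sum_r x_{i,i+r}E_{r+1,r}.$$

## 3. The Toeplitz condition

**Lemma 1.** *The matrix $u(x)$ is Toeplitz if and only if $p_{ij}+q_{ij}=1$ for all $(i,j)\in S$.*

For $n=3$ and $P=B$ this is the single equation $x_{23}+x_{12}=x_{13}$.

*Proof.* Let $A'$ denote a matrix $A$ with its first row and column deleted, and $A''$ the matrix $A$ with its last row and column deleted. Both operations are multiplicative on lower triangular matrices. The matrix $u=u(x)$ is Toeplitz if and only if $u'=u''$.

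Define $(n-1)\times(n-1)$ matrices

$$C_i=I+\sum_{j=i+2}^n x_{ij}q_{ij}\,E_{j-i,\,j-i-1}\qquad(1\le i\le n-1).$$

Since $x_{1j}q_{1j}=x_{1,j-1}$ for $3\le j\le n$, we have $C_1=B_1''$. Also $C_{n-1}=I=B'_{n-1}$.

For $1\le i\le n-2$ put $D_i=B_i'C_{i+1}-C_iB''_{i+1}$. The four matrices involved are lower bidiagonal with unit diagonal. Their entries in position $(j-i,\,j-i-1)$ are as follows, where the second comes from (4).

| $B_i'$ | $C_{i+1}$ | $C_i$ | $B''_{i+1}$ |
|---|---|---|---|
| $x_{ij}$ | $x_{i+1,j}\,q_{i,j+1}$ | $x_{ij}\,q_{ij}$ | $x_{i+1,j}$ |

The products $B_i'C_{i+1}$ and $C_iB''_{i+1}$ have the same second subdiagonal, with entries $x_{i,j+1}\,x_{i+1,j}\,q_{i,j+1}$. So $D_i$ is supported on the first subdiagonal, and its entry in position $(j-i,\,j-i-1)$ is

$$d_{ij}=x_{ij}(1-q_{ij})-x_{i+1,j}(1-q_{i,j+1}).$$

This is zero for $(i,j)\notin S$. It is zero on all of $S$ exactly when $1-q$ satisfies the recursion (3). That recursion determines $p$ from the values $p_{i,n+1}=1$, and $1-q_{i,n+1}=1$ too. Hence all the $D_i$ vanish if and only if $p+q=1$ on $S$.

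It remains to show that all the $D_i$ vanish if and only if $u'=u''$. The product $B_1'\cdots B_{i-1}'\,C_i\,B_{i+1}''\cdots B_{n-1}''$ equals $u''$ for $i=1$ and $u'$ for $i=n-1$. Telescoping gives

$$u'-u''=\sum_{i=1}^{n-2}B_1'\cdots B_{i-1}'\;D_i\;B_{i+2}''\cdots B_{n-1}''.\tag{5}$$

If all the $D_i$ vanish, then $u'=u''$.

Otherwise, let $j$ be the largest index for which some $d_{ij}\neq0$, and consider row $j-1$ of the $i$-th summand. The first row of $D_i$ is zero, and so are its rows of index greater than $j-i$. In particular $D_i=0$ for $i\ge j-1$. For $i\le j-2$, row $j-1$ of $B_1'\cdots B'_{i-1}$ vanishes to the left of column $j-i$, and has the entry $x_{1j}\cdots x_{i-1,j}$ in that column. So row $j-1$ of the $i$-th summand is

$$x_{1j}\cdots x_{i-1,j}\,d_{ij}\cdot\bigl(\text{row }j-i-1\text{ of a lower unitriangular matrix}\bigr).$$

Take the least $i$ with $d_{ij}\ne0$. Only this summand contributes to the entry $(j-1,\,j-i-1)$ of (5), which therefore equals $x_{1j}\cdots x_{i-1,j}\,d_{ij}$. This is non-zero because $(i,j)\in R$. Thus $u'\ne u''$. ∎

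## 4. The ideal condition

**Lemma 2.** *An array $x$ is ideal if and only if $\max(|p_{ij}|,|q_{ij}|)=1$ for all $(i,j)\in S$.*

*Proof.* Let $x$ be ideal and $(i,j)\in S$. By (2), every factor of $p_{ij}$ and of $q_{ij}$ has absolute value at most $1$. If $|x_{i,i+1}|\le|x_{j-1,j}|$, then (2) gives $|x_{i+1,l}|=|x_{il}|$ for all $l\ge j$, so $|p_{ij}|=1$. Otherwise (2) gives $|x_{k,j-1}|=|x_{kj}|$ for all $k\le i$, so $|q_{ij}|=1$.

Conversely, assume that $\max(|p|,|q|)=1$ on $S$. We prove

$$|x_{i+1,j}|\le|x_{ij}|\quad\text{and}\quad|x_{i,j-1}|\le|x_{ij}|\qquad\text{for }(i,j)\in S\tag{6}$$

by downward induction on $j-i$. Assume both inequalities for all pairs in $S$ with a larger difference. The reflection $(i,j)\mapsto(n+1-j,\,n+1-i)$ reverses the order of the blocks, exchanges $p$ with $q$, and exchanges the two inequalities. So it suffices to prove the first.

Suppose that $|x_{i+1,j}|>|x_{ij}|$. Since $|p_{ij}|\le1$, equation (3) gives $|p_{i,j+1}|<1$. Hence $j<n$ and $|q_{i,j+1}|=1$. By induction every factor of $q_{i,j+1}$ has absolute value at most $1$, so each has absolute value exactly $1$. In particular $|x_{i,j+1}|=|x_{ij}|$. Now (4) and the induction hypothesis give

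$$|x_{i+1,j}|=|x_{i+1,j+1}\,q_{i+1,j+1}|\le|x_{i+1,j+1}|\le|x_{i,j+1}|=|x_{ij}|,$$

a contradiction. This proves (6).

By (6), all factors of $p_{ij}$ and $q_{ij}$ have absolute value at most $1$. One of these two products has absolute value $1$, and then so does its factor $x_{i+1,j}/x_{ij}$ or $x_{i,j-1}/x_{ij}$. Thus one of the inequalities (6) is an equality, and $x$ is ideal. ∎

## 5. Lifting an ideal filling

**Lemma 3.** *For every ideal filling $\mu$ there is an array $x$ with $\operatorname{val}(x_{ij}^{-1})=\mu_{ij}$ on $R$ and $p_{ij}+q_{ij}=1$ on $S$.*

*Proof.* Let $\hat x$ be the array with $\hat x_{ij}=t^{-\mu_{ij}}$ on $R$, and let $\hat p,\hat q$ be its monomials. By Lemma 2, for each $(i,j)\in S$ one of $\hat p_{ij},\hat q_{ij}$ equals $1$, and the other is $0$, $1$ or a positive power of $t$. We look for $x$ in the form

$$x_{ij}=\hat x_{ij}\,\frac{z_{ij}\,z_{i-1,j+1}}{z_{i-1,j}\,z_{i,j+1}},$$

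where $z_{ij}\in K_{>0}$ has valuation $0$, and $z_{ij}=1$ for all $(i,j)\notin S$.

Products of these fractions telescope. Over the pairs $(i,l)$ with $j\le l\le n$ the product is $z_{ij}/z_{i-1,j}$. Over the pairs $(k,j)$ with $1\le k\le i$ it is $z_{ij}/z_{i,j+1}$. So the equations $p_{ij}+q_{ij}=1$ become

$$z_{ij}^2=\hat p_{ij}\,z_{i-1,j}z_{i+1,j}+\hat q_{ij}\,z_{i,j-1}z_{i,j+1}\qquad\text{for }(i,j)\in S.\tag{7}$$

*Constant terms.* Let $a_{ij},b_{ij}\in\{0,1\}$ be the constant terms of $\hat p_{ij},\hat q_{ij}$. They are not both zero. Define $F:\mathbb R_{>0}^S\to\mathbb R_{>0}^S$ by

$$F(z)_{ij}=\sqrt{a_{ij}\,z_{i-1,j}z_{i+1,j}+b_{ij}\,z_{i,j-1}z_{i,j+1}},$$

again with $z=1$ outside $S$. This map is continuous and preserves the coordinatewise order, and $F(\mathbf 1)\ge\mathbf 1$.

Put $g_{ij}=2^{\,2(n+1)^2-i^2-j^2}$. Then $g_{ij}\ge1$ for $0\le i,j\le n+1$, and

$$g_{i-1,j}\,g_{i+1,j}=g_{i,j-1}\,g_{i,j+1}=g_{ij}^2/4.$$

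Hence $F(g|_S)\le g|_S$. The sequence $\mathbf 1,F(\mathbf 1),F^2(\mathbf 1),\dots$ is therefore non-decreasing and bounded above by $g|_S$. Its limit $\bar z\ge\mathbf 1$ is a fixed point of $F$. That is, $\bar z$ solves (7) with $a,b$ in place of $\hat p,\hat q$.

*Higher terms.* We check that the Jacobian of this real system at $\bar z$ is invertible. Write a vector in its kernel as $(\bar z_{ij}\eta_{ij})$, and put $\eta=0$ outside $S$. Differentiating, and dividing by $\bar z_{ij}^2$, gives

$$2\eta_{ij}=\theta_{ij}\,(\eta_{i-1,j}+\eta_{i+1,j})+(1-\theta_{ij})\,(\eta_{i,j-1}+\eta_{i,j+1})\qquad\text{for }(i,j)\in S,$$

where $\theta_{ij}=a_{ij}\bar z_{i-1,j}\bar z_{i+1,j}/\bar z_{ij}^2\in[0,1]$. If $\eta\neq0$, then after a change of sign its maximum is positive. Among the points where the maximum is attained, choose $(i,j)$ with $i+j$ largest. Then $(i,j)\in S$, and $\eta_{i+1,j}$ and $\eta_{i,j+1}$ are both less than $\eta_{ij}$. So the right side is less than $2\eta_{ij}$, a contradiction.

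Treat the differences $\hat p_{ij}-a_{ij}$ and $\hat q_{ij}-b_{ij}$ as parameters $\varepsilon$. The formal implicit function theorem solves (7) by power series in $\varepsilon$ with constant term $\bar z$. The actual value of each parameter is $0$ or a positive power of $t$. When we substitute these values, only finitely many terms have exponent below any given bound. We obtain a solution of (7) in $K$ in which $z_{ij}$ has leading term $\bar z_{ij}t^0$, as required. ∎

## 6. Arbitrary reduced words

**Lemma 4.** *For every reduced word $\mathbf r$ for $w_Pw_0$ there is a bijection $\tau$ of the set of arrays such that $u_{\mathbf r}(x)=u(\tau x)$ for all $x$, and such that $|\tau x|=|x|$ entrywise whenever $x$ or $\tau x$ is ideal.*

*Proof.* We obtain $\tau$ as a composite of involutions, each of which leaves the absolute values of an ideal array unchanged. This gives the last assertion.

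Read a word as acting on the list $1,2,\dots,n$, with the letter $r$ swapping the entries in positions $r$ and $r+1$. After $k$ steps the list is the one-line notation of $s_{r_1}\cdots s_{r_k}$, and the label $\beta_k$ is the pair of values swapped at step $k$.

*One word.* Let $\mathbf r_0$ consist of the letters $j-i$, for $(i,j)\in R$ in lexicographic order. This is the word underlying $u(x)$.

Consider a block $\{b+1,\dots,c\}$. By induction over the blocks, the list begins with $b+1,\dots,n$ when we reach $i=b+1$. For $i=b+1,\dots,c$ in turn, the letters $c+1-i,\dots,n-i$ move the value $w_P(i)=b+1+c-i$ to the right past $c+1,\dots,n$. Every swap creates an inversion, and the final list consists of the blocks in reverse order, each increasing. So $\mathbf r_0$ is a reduced word for $w_Pw_0$, and its letter indexed by $(i,j)$ has the label $(w_P(i),j)$.

Thus $u_{\mathbf r_0}(x)=u(x^*)$, where $x^*_{ij}=x_{w_P(i),j}$ for $(i,j)\in R$. The map $x\mapsto x^*$ is an involution. If $x$ is ideal, then by (2) the number $|x_{ij}|$ depends only on the blocks of $i$ and $j$, so $|x^*|=|x|$.

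*Changing the word.* By the word property it remains to consider single moves. A move $(r,r')\to(r',r)$ exchanges two commuting factors together with their labels, so the array does not change.

A move $(r,r',r)\to(r',r,r')$ concerns three adjacent entries $i<j<k$ of the list. The three labels are $(i,j),(i,k),(j,k)$, in this order or its reverse, and the move reverses their order. Matrix multiplication gives

$$y_r(a)\,y_{r'}(b)\,y_r(c)=y_{r'}\!\Big(\frac{bc}{a+c}\Big)\,y_r(a+c)\,y_{r'}\!\Big(\frac{ab}{a+c}\Big).$$

So the product is preserved if we change three entries of the array to

$$\tilde x_{ik}=x_{ij}+x_{jk},\qquad \tilde x_{ij}=x_{ij}\,\frac{x_{ik}}{\tilde x_{ik}},\qquad \tilde x_{jk}=x_{jk}\,\frac{x_{ik}}{\tilde x_{ik}}.$$

This is an involution on arrays, because $\tilde x_{ij}+\tilde x_{jk}=x_{ik}$. If $x$ is ideal, then (1) and (2) give $|\tilde x_{ik}|=\max(|x_{ij}|,|x_{jk}|)=|x_{ik}|$, and hence $|\tilde x|=|x|$. ∎

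## 7. Proof of the theorem

Let $\tau$ be the bijection of Lemma 4.

**(a)** Put $x=m^{-1}$, and suppose that $u_{\mathbf r}(x)=u(\tau x)$ is Toeplitz. By Lemma 1, the monomials of $\tau x$ satisfy $p+q=1$ on $S$. By (1), they satisfy $\max(|p|,|q|)=1$. By Lemma 2, $\tau x$ is ideal. Hence $|x|=|\tau x|$, so $x$ is ideal. This means that $\operatorname{val}m$ is an ideal filling.

**(b)** Let $\mu$ be an ideal filling, and let $x$ be the ideal array given by Lemma 3. By Lemma 1, $u(x)$ is Toeplitz. Put $m=(\tau^{-1}x)^{-1}$. Then $u_{\mathbf r}(m^{-1})=u(x)$ is Toeplitz, and $\operatorname{val}m=\mu$ by Lemma 4. ∎

**Remark.** The series constructed in (b) have real coefficients, and their exponents lie in the group generated by the entries of $\mu$. So rational fillings lift to ordinary Puiseux series, as stated in [L1] for $P=B$, and integral fillings lift to $\mathbb R((t))$.

**Example.** Take the blocks $\{1,2\},\{3,4\}$ and $\mu=0$. Then $S=\{(1,3),(1,4),(2,4)\}$, and (7) reads

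$$z_{13}^2=1,\qquad z_{24}^2=1,\qquad z_{14}^2=z_{24}+z_{13}.$$

Thus $z_{14}=\sqrt2$, which gives $x_{14}=x_{23}=\sqrt2$ and $x_{13}=x_{24}=1/\sqrt2$. The product $y_2(1/\sqrt2)\,y_3(\sqrt2)\,y_1(\sqrt2)\,y_2(1/\sqrt2)$ is the lower triangular Toeplitz matrix with first column $(1,\sqrt2,1,0)$.
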